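\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sing}{Sing}

\title[Stable sets and local minimizers of small volume]{Stable Sets and Local Minimizers of Small Volume for Anisotropic Surface Energies on Closed Manifolds}
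\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed Riemannian manifold, a set of small volume $v$ that minimizes an elliptic surface energy under volume-preserving perturbations within distance $\Lambda v$ of its boundary is a geodesically convex perturbation of a tangent Wulff shape, of relative size $O(v^{1/n})$ in $C^{1,\alpha}$. No energy bound is assumed, and the orders $v$ and $v^{1/n}$ are both optimal. The same description holds for all stable sets with small energy or large mean curvature. We also locate the global minimizers. This answers two questions of De Rosa and Neumayer.
\end{abstract}

\maketitle

\section{Introduction}

A small drop sees only the tangent space of the medium that contains it, so its shape should be close to the solution of a Euclidean isoperimetric problem. For global minimizers this principle is well established. Isoperimetric regions of small volume in a closed manifold are nearly round \cite{MJ}, and they gather at the maxima of the scalar curvature \cite{Dru,Nar}. Small crystals in an external potential are quantitatively close to Wulff shapes \cite{FM}.

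Local minimizers are harder to describe, because they cannot be compared with the expected shape until they are known to be near it. The usual remedy is an Alexandrov-type theorem for critical or almost critical sets \cite{CM,DMMN,DRKS}; see \cite{San,FZ} for recent developments. To apply such a theorem one needs a priori scale-invariant bounds on the perimeter or the diameter. Similarly, the stable constant mean curvature hypersurfaces studied in \cite{GR} are assumed to lie in a small ball. In this paper we derive all such bounds, and the shape itself, from the second variation.

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $\alpha\in(0,1)$. Let $F:TM\to\R$ be a $C^{2,\alpha}$ \emph{elliptic integrand}. This means that $F$ is positive and $C^{2,\alpha}$ away from the zero section, and that each $F_x=F(x,\cdot)$ is positively one-homogeneous with $F_x^2$ uniformly convex. The energy of a set of finite perimeter is
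\[
\F(\Omega)=\int_{\pa^*\Omega}F(x,\nu_\Omega)\,d\Hi^{n-1}_g .
\]
We call $\Omega$ a \emph{local minimizer of range $\delta>0$} if $\F(\Omega)\le\F(E)$ whenever
\[
|E|_g=|\Omega|_g\qquad\text{and}\qquad E\Delta\Omega\subset\{x:d_g(x,\pa\Omega)<\delta\}.
\]
The tangent Wulff shape at $x$, its volume, and its dilate of unit volume are
\[
\hat K_x=\{y\in T_xM: g(y,\nu)<F_x(\nu)\text{ for all }\nu\neq0\},\qquad W(x)=|\hat K_x|,\qquad K_x=W(x)^{-1/n}\hat K_x .
\]
For a positive function $R$ on the unit sphere $\Sp_x\subset T_xM$ we set $E_R=\{t\theta:\theta\in\Sp_x,\ 0\le t<R(\theta)\}$, and we define $R_x$ by $K_x=E_{R_x}$.

The closest earlier result, and to our knowledge the best one in this setting, is due to De Rosa and Neumayer \cite[Theorem 1.1]{DRN}. They fix $\e_0,\kappa>0$ and consider local minimizers of volume $v$ and range $\e_0v^{1/n}$ such that $\F(\Omega)\le\kappa v^{(n-1)/n}$. For $v$ small in terms of $\e_0$ and $\kappa$, they prove that $\Omega$ is a geodesically convex $C^{2,\alpha}$-domain close to some $\exp_{x_0}(v^{1/n}K_{x_0})$. The relative error is $O(v^{1/(2n^2)})$ in Hausdorff distance and $O(v^{1/(2n)})$ in volume. We remove the energy bound, lower the range to order $v$, and obtain the optimal error.

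\begin{theorem}\label{thm:main}
There are positive constants $v_0,\Lambda,C$, depending only on $(M,g)$, $F$ and $\alpha$, with the following property. Let $\Omega$ be a local minimizer of volume $v\in(0,v_0]$ and range $\delta\ge\Lambda v$. Then $\Omega$ is a geodesically convex $C^{2,\alpha}$-domain, and $\Omega=\exp_{x_0}(v^{1/n}E_R)$ for a point $x_0\in M$ and a function $R$ on $\Sp_{x_0}$ such that
\begin{equation}\label{eq:main}
\|R-R_{x_0}\|_{C^{1,\alpha}}\le Cv^{1/n},\qquad \|R\|_{C^{2,\alpha}}\le C,\qquad |\nabla W(x_0)|\le Cv^{1/n}.
\end{equation}
In particular,
\begin{equation}\label{eq:main2}
\frac{d_{H,g}\big(\pa\Omega,\exp_{x_0}(v^{1/n}\pa K_{x_0})\big)}{v^{1/n}}\le Cv^{1/n}
\qquad\text{and}\qquad
\frac{\big|\Omega\Delta\exp_{x_0}(v^{1/n}K_{x_0})\big|_g}{v}\le Cv^{1/n}.
\end{equation}
\end{theorem}

\begin{remark}
For the range $\e_0v^{1/n}$, the theorem applies once $v\le\min\{v_0,(\e_0/\Lambda)^{n/(n-1)}\}$, and $C$ does not depend on $\e_0$. No constant depends on $\kappa$, which answers the question in \cite[Remark 1.3]{DRN}.
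\end{remark}

\begin{remark}
The hypothesis and the conclusion are both of optimal order; see Section~\ref{sec:sharp}. The theorem is false for the range $v/3$, already for the perimeter on a flat torus. Neither rate in \eqref{eq:main2} can be improved, even for global minimizers of a smooth integrand.
\end{remark}

The size of the range is used only to make $\F(\Omega)$ smaller than a fixed constant. The rest of the proof applies to \emph{stable} sets, that is, critical points whose second variation is nonnegative under the volume constraint (Definition~\ref{def:stable}). A local minimizer of any range, however small, is stable.

\begin{theorem}\label{thm:stable}
There are positive constants $a_0,H_0,C$, depending only on $(M,g)$, $F$ and $\alpha$, with the following property. Let $\Omega$ be a stable set of volume $v\le|M|_g/2$ and anisotropic mean curvature $H$. If
\[
\F(\Omega)\le a_0\qquad\text{or}\qquad |H|\ge H_0,
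\]
then all the conclusions of Theorem~\ref{thm:main} hold for $\Omega$.
\end{theorem}

De Rosa and Neumayer also ask where global minimizers are centered \cite[Remark 1.4]{DRN}. They expect the center to minimize the energy $nW^{1/n}$ of the tangent Wulff shape and, if $W$ is constant, to maximize a weighted average of sectional curvatures. The rate in \eqref{eq:main} reduces this question to a Taylor expansion. Let $\mathbf m$ be the vector field $\mathbf m(x)=\int_{\hat K_x}y\,dy$.

\begin{theorem}\label{thm:location}
Let $\Omega_k$ be global minimizers with volumes $v_k\to0$, and suppose that their centers $x_k$, given by Theorem~\ref{thm:main}, converge to $\bar x$.
\begin{itemize}
\item[(a)] The point $\bar x$ minimizes $W$.
\item[(b)] If $W$ is constant, then $\bar x$ minimizes $\dv_g\mathbf m$.
\item[(c)] If $W$ is constant and $\dv_g\mathbf m\equiv0$, then $\bar x$ minimizes the function $\mathfrak s$ defined in \eqref{eq:s}.
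\item[(d)] If $F$ is invariant under parallel transport, then $\bar x$ maximizes $x\mapsto\int_{K_x}\Ric_x(y,y)\,dy$.
\end{itemize}
\end{theorem}

\begin{remark}
Thus the first expectation is correct, and the second is correct for parallel integrands. The second fails in general. If $F(x,\nu)=|\nu|_g+g(b(x),\nu)$ with $|b|_g<1$, then $\hat K_x$ is the unit ball centered at $b(x)$. By (b), minimizers gather at the minima of $\dv_gb$, whatever the curvature is.
\end{remark}

We now outline the proof. An elementary competitor made of balls gives $\F(\Omega)\le C(v/\delta+v^{(n-1)/n})$. For $\delta=\e_0v^{1/n}$ this already removes $\kappa$ from the theorem of \cite{DRN}. For $\delta=\Lambda v$ it gives no scale-invariant information, and no minimality survives a blow-up at scale $v^{1/n}$. We therefore replace the compactness argument of \cite{DRN} by three uses of stability.

First, in Section~\ref{sec:diam}, we show that the diameter, the energy, the volume and the mean curvature all define the same length scale. Here we combine stability with the classical Michael--Simon inequality to get lower density estimates, as Chodosh and Li \cite{CL} do for anisotropic minimal hypersurfaces; see also \cite{Pon}. The anisotropic Michael--Simon inequalities recently proved in \cite{FT,DGPR} are not needed.

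Second, in Section~\ref{sec:L2}, we use the test function of Barbosa and do Carmo \cite{BdC}, whose anisotropic version appears in \cite{Pal,Win}. The errors caused by the dependence of $F$ on $x$ cancel at first order, and we obtain closeness to a Wulff shape in $L^2$ at the optimal rate.

Third, we must pass from $L^2$ to pointwise control. The $\e$-regularity theory of almost minimizers does not apply at a uniform scale. Instead, in Section~\ref{sec:quant}, we truncate the same test function and run a De Giorgi iteration, which shows that $\Omega$ is uniformly star-shaped. The idea of applying this iteration to the stability inequality is due to Bellettini \cite{Bel}, who used it for the curvature and the tilt of stable minimal hypersurfaces. Elliptic estimates for graphs then complete the proof.

\section{Preliminaries}

\subsection{Notation and coordinates}
The letters $c,C$ denote positive constants that depend only on $(M,g)$, $F$ and $\alpha$. The same holds for the constants implicit in $O(\cdot)$ and $\simeq$. Geodesic balls are written $B_g(p,r)$, and $B_r$ is the Euclidean ball centered at the origin. Sets of finite perimeter are normalized so that $\pa\Omega=\operatorname{spt}|D1_\Omega|$; see \cite[Proposition 12.19]{Mag}.

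It is convenient to use volume-preserving charts. Let $J(z)=1+O(|z|^2)$ be the volume density in normal coordinates at $p\in M$. The smooth map
\[
\Theta(z)=\Big(n\int_0^1J(tz)\,t^{n-1}dt\Big)^{1/n}z
\]
preserves rays and has Jacobian determinant $J$. Hence $\psi_p=\exp_p\circ\,\Theta^{-1}$ is a volume-preserving chart on a ball of fixed radius, with all derivatives bounded uniformly in $p$.

For $\rho\in(0,1]$, the \emph{chart at $p$ at scale $\rho$} is $y\mapsto\psi_p(\rho y)$. We use the same symbol for a set and for its coordinate image. In this chart the volume is $\rho^n$ times Lebesgue measure, and the energy is $\rho^{n-1}\int\Phi(y,\nu)\,d\Hi^{n-1}$. Here $\nu$ and $\Hi^{n-1}$ are Euclidean, and
\[
\Phi(y,q)=F\big(\psi_p(\rho y),((d\psi_p)_{\rho y}^{*})^{-1}q\big).
\]
For $|q|=1$ we have $\Phi\simeq1$, $|\Phi_q|\le C$, and
\begin{equation}\label{eq:Phi}
cI\le\Phi_{qq}\le CI\ \text{ on }q^\perp,\qquad |\Phi_y|+|\Phi_{yq}|\le C\rho,\qquad|\Phi_{yy}|\le C\rho^2 .
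\end{equation}

\subsection{Stable sets and regularity of local minimizers}

\begin{definition}\label{def:stable}
A set of finite perimeter $\Omega$ with $0<|\Omega|_g<|M|_g$ is \emph{stable} if the following hold.
\begin{itemize}
\item[(S1)] There is a closed set $\Sing\subset\pa\Omega$, empty if $n\le3$ and $\Hi^{n-3}_g$-negligible otherwise, such that $\Sigma=\pa\Omega\setminus\Sing$ is a $C^2$ hypersurface. Moreover, $\sup_{p,r}r^{1-n}\Hi_g^{n-1}(\Sigma\cap B_g(p,r))<\infty$.
\item[(S2)] Let $\Psi_t$ be any smooth family of diffeomorphisms, equal to the identity near $\Sing$, with $\Psi_0=\mathrm{id}$ and $|\Psi_t(\Omega)|_g=|\Omega|_g$. Then $\frac{d}{dt}\F(\Psi_t(\Omega))=0$ and $\frac{d^2}{dt^2}\F(\Psi_t(\Omega))\ge0$ at $t=0$.
\end{itemize}
\end{definition}

None of our constants depends on the supremum in (S1). We represent a stable set by the open set of points near which it has full measure. By (S2) there is a Lagrange multiplier $H\in\R$ such that $\F-H|\cdot|_g$ has zero first variation at $\Omega$ along all smooth fields that vanish near $\Sing$. This is the \emph{anisotropic mean curvature} of $\Omega$.

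\begin{lemma}\label{lem:minstable}
A local minimizer $\Omega$ of any range $\delta>0$, with $0<|\Omega|_g<|M|_g$, is stable.
\end{lemma}

\begin{proof}
Small changes of volume can be corrected by deformations near either of two fixed points of $\pa\Omega$, as in \cite[Lemma 17.21 and Example 21.3]{Mag}. Hence there are $\Lambda_\Omega,r_\Omega>0$ with
\begin{equation}\label{eq:almost}
\F(\Omega)\le\F(E)+\Lambda_\Omega|E\Delta\Omega|_g\qquad\text{whenever }E\Delta\Omega\Subset B_g(p,r_\Omega)\text{ for some }p.
\end{equation}
Taking $E=\Omega\setminus B_g(p,r)$ gives the density bound in (S1).

We now use the partial regularity theorem for elliptic integrands: the boundary of a set satisfying \eqref{eq:almost} is a $C^{1,\gamma}$ hypersurface, for some $\gamma>0$, outside a closed $\Hi^{n-3}$-negligible set, which is empty if $n\le3$. See \cite{SSA,DS,DPM}, and \cite{Fig} for integrands that are only $C^{1,1}$ in the normal variable. The regular part solves the Euler--Lagrange equation, so it is $C^{2,\alpha}$ by Schauder theory. This proves (S1). For small $t$ the sets $\Psi_t(\Omega)$ are competitors for local minimality, which gives (S2).
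\end{proof}

\subsection{The first and second variation}
Let $\Omega$ be stable, and fix a chart at scale $\rho$. Integrals with no indicated domain are over $\Sigma$, with respect to Euclidean area. We write $\nabla$ for the tangential gradient and $V^\top$ for the tangential part of $V:\Sigma\to\R^n$. We split the derivative of $V$ in a tangent direction $\tau$ as
\[
D_\tau V=S_V\tau+(\beta_V\cdot\tau)\,\nu,
\]
where $S_V$ is an endomorphism of $T\Sigma$ and $\beta_V$ is tangent. Then $A=S_\nu$ is the shape operator, and we set $h=\tr A$. Note that
\begin{equation}\label{eq:calc}
\nabla(V\cdot\nu)=AV^\top+\beta_V,\qquad S_{V^\top}=S_V-(V\cdot\nu)A .
\end{equation}
On $\Sigma$, the function $\Phi$ and its derivatives are evaluated at $(y,\nu(y))$. Set
\[
\xi=\Phi_q,\qquad \B=\Phi_{qq}|_{T\Sigma},\qquad S=S_\xi,\qquad\beta=\beta_\xi .
\]
By homogeneity, $\xi\cdot\nu=\Phi$ and $\Phi_{qq}\nu=0$. So \eqref{eq:Phi} gives
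\begin{equation}\label{eq:S}
|S-\B A|+|\beta|\le C\rho .
\end{equation}
We will also use that, for every symmetric endomorphism $P$ of $T\Sigma$,
\begin{equation}\label{eq:trace}
\tr\big((\B P)^2\big)=|\B^{1/2}P\B^{1/2}|^2\ge c|P|^2 .
\end{equation}
The next identity is a weak form of the Codazzi equations. It lets us avoid third derivatives of $F$ and of $\Sigma$.

\begin{lemma}\label{lem:codazzi}
If $V\in C^1(\Sigma;\R^n)$ and $Z$ is a tangent field of class $C^1_c(\Sigma)$, then
\begin{equation}\label{eq:codazzi}
\int\tr(S_VS_Z)-\tr S_V\,\tr S_Z=\int\beta_V\cdot(hZ-AZ).
\end{equation}
\end{lemma}

\begin{proof}
By a partition of unity and local approximation, of $\Sigma$ in $C^2$ and of $V,Z$ in $C^1$, we may assume that everything is smooth. The tangential part of $d(dV)=0$ reads
\[
(\nabla_\tau S_V)Z-(\nabla_ZS_V)\tau+(\beta_V\cdot Z)A\tau-(\beta_V\cdot\tau)AZ=0 .
\]
Taking the trace in $\tau$, we find
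\[
\dv_\Sigma\big(S_VZ-(\tr S_V)Z\big)=\tr(S_VS_Z)-\tr S_V\,\tr S_Z-\beta_V\cdot(hZ-AZ).
\]
The claim follows from the divergence theorem.
\end{proof}

Define the quadratic forms
\begin{align*}
Q(u)&=\int\B\nabla u\cdot\nabla u-\tr(AS)u^2+h(\Phi_y\cdot\nu)u^2-2u\,\Phi_{yq}[\nu,\nabla u]+\Phi_{yy}[\nu,\nu]u^2,\\
Q_0(u)&=\int\B\nabla u\cdot\nabla u-\tr(\B A^2)u^2,
\end{align*}
and let $Q(u,w)$ and $Q_0(u,w)$ be the associated symmetric bilinear forms. By \eqref{eq:Phi} and \eqref{eq:S},
\begin{align}
|Q(u,w)-Q_0(u,w)|&\le C\rho\int(1+|A|)|uw|+|u||\nabla w|+|w||\nabla u|,\label{eq:QQ0}\\
Q(u)&\le C\int\big(|\nabla u|^2+\rho^2u^2\big)-c\int|A|^2u^2 .\label{eq:crude}
\end{align}
We call a function or vector field on $\Sigma$ \emph{admissible} if it is bounded and locally Lipschitz, its derivative is in $L^2(\Sigma)$, and it vanishes outside a compact subset of the chart. It need not vanish near $\Sing$.

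\begin{lemma}\label{lem:var}
The function $|A|^2$ is integrable on the part of $\Sigma$ in any compact subset of the chart, and the following hold.
\begin{itemize}
\item[(i)] We have $\tr S+\Phi_y\cdot\nu=\rho H$ on $\Sigma$, and for every admissible $V$,
\begin{equation}\label{eq:first}
\int\Phi\tr S_V-\xi\cdot\beta_V+\Phi_y\cdot V=\rho H\int V\cdot\nu .
\end{equation}
\item[(ii)] If $u$ is admissible and $\int u=0$, then $Q(u)\ge0$.
\item[(iii)] Let $u_1,u_2$ be admissible, each in its own chart at scale $1$, and compactly supported in disjoint geodesic balls. Then $Q(u_1)\ge0$ or $Q(u_2)\ge0$.
\item[(iv)] For every admissible tangent field $Z$, we have $\big|\int\tr(\B AS_Z)\big|\le C\rho\int\big(|S_Z|+|A||Z|\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Test functions of class $C^1_c(\Sigma)$.} Consider the deformation $y+tV$. The first two derivatives of energy and volume at $t=0$ depend only on $V|_\Sigma$, continuously in $C^1$. So we may pass by approximation from smooth ambient fields to fields in $C^1_c(\Sigma)$.

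The derivative of the vector area element is $(\tr S_V)\nu-\beta_V$, which gives \eqref{eq:first}. For $V=u\nu$ we have $S_V=uA$ and $\beta_V=\nabla u$. Integrating by parts with $\dv_\Sigma\xi^\top=\tr S-\Phi h$ gives the pointwise equation in (i).

Along $y+tu\nu$ the energy is
\[
\int\Phi\big(y+tu\nu,\ \nu-t(I+tuA)^{-1}\nabla u\big)\det(I+tuA).
\]
Its second derivative at $t=0$ is
\begin{multline*}
\int\B\nabla u\cdot\nabla u+\Big[2u\,\xi\cdot(A-hI)\nabla u+u^2\Phi\,(h^2-|A|^2)\Big]\\
+2h(\Phi_y\cdot\nu)u^2-2u\,\Phi_{yq}[\nu,\nabla u]+\Phi_{yy}[\nu,\nu]u^2 .
\end{multline*}
By \eqref{eq:codazzi} with $V=\nu$ and $Z=u^2\xi^\top$, the bracket has the same integral as $u^2(h\tr S-\tr(AS))$. The second derivative of the volume is $\int hu^2$. In view of (i), the second derivative of the energy minus $\rho H$ times the volume is therefore $Q(u)$.

If $\int u=0$, the implicit function theorem lets us restore the volume exactly by adding $O(t^2)$ times a fixed field with nonzero flux. This does not change the second derivative of $\F-H|\cdot|_g$, whose first variation vanishes. So (S2) gives (ii). For (iii), choose $(c_1,c_2)\ne0$ with $c_1\int u_1+c_2\int u_2=0$ and deform in both balls at once. The same argument gives $c_1^2Q(u_1)+c_2^2Q(u_2)\ge0$.

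For (iv), apply \eqref{eq:codazzi} with $V=\xi$. Then use \eqref{eq:S}, the equation $\tr S=\rho H+O(\rho)$, and $\int\tr S_Z=0$.

\emph{Step 2: The singular set.} By density, Step 1 covers Lipschitz test functions with compact support in $\Sigma$. If $\Sing\neq\emptyset$, cover it by finitely many balls $B_g(p_i,r_i)$ centered on it, with $\sum r_i^{n-3}<1/k$. Let $\eta_k$ be the minimum of the standard cutoffs that vanish on $B_g(p_i,r_i)$ and equal $1$ outside $B_g(p_i,2r_i)$. Then $\eta_k\to1$ on $\Sigma$, and $\int|\nabla\eta_k|^2\to0$ by (S1).

Let $\zeta$ be a smooth cutoff in the chart, and fix $\varphi\in C^1_c(\Sigma)$ with $\int\varphi=1$. Apply (ii) and \eqref{eq:crude} to $\zeta\eta_k-\varphi\int\zeta\eta_k$. Fatou's lemma gives $\int|A|^2\zeta^2<\infty$. Now (i)--(iv) follow in general by multiplying the test function by $\eta_k$ and letting $k\to\infty$. In (ii) we again correct the mean with a multiple of $\varphi$, which tends to zero.
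\end{proof}

Finally, the Michael--Simon inequality \cite{MS} bounds $\|\zeta\|_{L^{(n-1)/(n-2)}(\Sigma)}$ by $C_n\int(|\nabla\zeta|+|h\zeta|)$ for compactly supported $\zeta$. Using the cutoffs $\eta_k$, we deduce that if $\zeta\ge0$ is admissible and $\zeta\ge1$ on a nonempty open set $U\subset\Sigma$, then
\begin{equation}\label{eq:MS}
\Hi^{n-1}(U)^{\frac{n-2}{n-1}}\le C\int|\nabla\zeta|+|A|\zeta .
\end{equation}
For $n=2$ the left side is $1$, and the inequality holds because a closed plane curve has total curvature at least $2\pi$.

\section{The diameter bound}\label{sec:diam}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:diam}
There are $a_1,H_1>0$ with the following property. If $\Omega$ is stable, $v=|\Omega|_g\le|M|_g/2$, and either $\F(\Omega)\le a_1$ or $|H|\ge H_1$, then $H>0$ and
\[
\diam_g\Omega\ \simeq\ \F(\Omega)^{1/(n-1)}\ \simeq\ v^{1/n}\ \simeq\ 1/H .
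\]
\end{theorem}

We first check that the local minimizers of Theorem~\ref{thm:main} have small energy.

\subsection{An energy bound for local minimizers}

\begin{lemma}\label{lem:energy}
A local minimizer of volume $v>0$ and range $\delta$ satisfies $\F(\Omega)\le C\big(v/\delta+v^{(n-1)/n}\big)$.
\end{lemma}

\begin{proof}
Let $r=\min\{\delta/2,cv^{1/n}\}$, with $c$ so small that $r$ is less than half the injectivity radius. Take a maximal $r$-separated set $\{p_i\}\subset M$. The balls $D_i=B_g(p_i,r)$ cover $M$, and the balls $B_g(p_i,r/2)$ are disjoint.

Let $D_1,\dots,D_N$ be the balls that meet $\pa\Omega$. They lie in the $\delta$-neighborhood of $\pa\Omega$. Each of the other balls lies in $\Omega$ or in its complement. Let $E_0$ be the union of those that lie in $\Omega$, so that
\[
E_0\subset\Omega\subset E_0\cup D_1\cup\dots\cup D_N .
\]
By continuity, there are $j\le N$ and $t\in[0,r]$ such that $E=E_0\cup D_1\cup\dots\cup D_{j-1}\cup B_g(p_j,t)$ has volume $v$. Since $E\Delta\Omega\subset D_1\cup\dots\cup D_N$, the set $E$ is a competitor. By the disjointness above, it is a union of at most $Cv/r^n+1\le Cv/r^n$ balls of radius at most $r$. Hence $\F(\Omega)\le\F(E)\le Cv/r$.
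\end{proof}

\subsection{Two consequences of stability}
In the rest of this section $\Omega$ is stable, all charts are at scale $1$, and $\mu$ is the restriction of $\Hi^{n-1}_g$ to $\Sigma$. Thus $\mu(M)\simeq\F(\Omega)$, and in a chart $\mu$ is comparable to Euclidean area. Fix $r_0\le1$ so that $B_g(p,10r_0)$ always lies in the chart at $p$.

For $r\le2r_0$, call $B_g(p,r)$ \emph{good} if, in the chart at $p$, we have $Q(u)\ge0$ for all admissible $u$ compactly supported in this ball. By Lemma~\ref{lem:var}(iii), at least one of any two disjoint such balls is good. By Lemma~\ref{lem:var}(i), $|H|\le C(1+|A|)$. So \eqref{eq:crude} gives
\begin{equation}\label{eq:good}
\int(H^2+|A|^2)\zeta^2\le C\int|\nabla\zeta|^2+\zeta^2
\end{equation}
for every Lipschitz function $\zeta$ compactly supported in a good ball.

\begin{lemma}\label{lem:density}
If $p\in\Sigma$ and $B_g(p,r)$ is good, then $\mu(B_g(p,r))\ge cr^{n-1}$.
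\end{lemma}

\begin{proof}
For $t\le r$ set $m(t)=t^{1-n}\mu(B_g(p,t))$. Take a cutoff $\zeta$ compactly supported in $B_g(p,t)$, with $\zeta=1$ on $B_g(p,t/2)$ and $|\nabla\zeta|\le C/t$. By \eqref{eq:good} and the Cauchy--Schwarz inequality, $\int|A|\zeta\le C\mu(B_g(p,t))/t$. Then \eqref{eq:MS} gives
\[
m(t/2)^{\frac{n-2}{n-1}}\le Cm(t).
\]
For $n=2$ this is the claim. For $n\ge3$, if $m(r)$ were below a small constant, iteration would give $m(2^{-k}r)\to0$. This is impossible at the regular point $p$.
\end{proof}

\begin{lemma}\label{lem:largeH}
There is $H_2>0$ such that $|H|\ge H_2$ implies $\F(\Omega)\le C|H|^{1-n}$.
\end{lemma}

\begin{proof}
Let $r=L/|H|$. We will choose $L$ large, and then $H_2\ge L/r_0$ large. If some ball of radius $2r$ is not good, let $p_0$ be its center. Otherwise choose any $p_0$. Set $U=B_g(p_0,4r)$. For $p\notin U$ the ball $B_g(p,2r)$ is good, so \eqref{eq:good} gives
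\[
\mu(B_g(p,r))\le CL^{-2}\mu(B_g(p,2r)).
\]
Sum this over a maximal $r$-separated subset of $M\setminus U$. The doubled balls have bounded overlap, so
\begin{equation}\label{eq:conc}
\mu(M\setminus U)\le CL^{-2}\mu(M).
\end{equation}
In the chart at $p_0$, apply \eqref{eq:first} to $V=\zeta y$, where $\zeta=1$ on $U$, $\zeta=0$ outside $B_g(p_0,8r)$, and $|D\zeta|\le C/r$. We have $|DV|\le C$ and $|V|\le Cr$, while $S_V=I$ and $\beta_V=0$ on $U$. Therefore
\[
c\mu(U)-C\mu(M\setminus U)-Cr\mu(M)\le H\int_\Omega\dv V\,dy\le C|H|r^n .
\]
By \eqref{eq:conc}, the left side is at least $c\mu(M)/2$ if $L$ and then $H_2$ are large enough.
\end{proof}

\subsection{Proof of the diameter bound}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
By Lemma~\ref{lem:largeH} it suffices to treat the case $\F(\Omega)\le a_1$. Let $d=\diam_g\pa\Omega$ and $r=\min\{d/3,r_0\}$. Since $\Sigma$ is dense in $\pa\Omega$, there are two disjoint balls of radius $r$ centered on $\Sigma$. One of them is good, so $r^{n-1}\le C\F(\Omega)$ by Lemma~\ref{lem:density}. For small $a_1$ this means that
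\begin{equation}\label{eq:d}
d\le C\F(\Omega)^{1/(n-1)} .
\end{equation}
Fix $p\in\Sigma$. The complement of $\overline{B_g(p,d)}$ is connected, does not meet $\pa\Omega$, and has volume greater than $|M|_g/2$. Hence $\Omega\subset\overline{B_g(p,d)}$, and $\diam_g\Omega\simeq d$.

In the chart at $p$, the divergence theorem and \eqref{eq:first} with $V=y$ give
\[
nv=\int y\cdot\nu\le Cd\,\F(\Omega),\qquad \big|(n-1)\F(\Omega)-nHv\big|\le Cd\,\F(\Omega).
\]
Thus $Hv\simeq\F(\Omega)$ and $H\ge c/d$. In particular $H\ge H_2$ if $a_1$ is small. By \eqref{eq:d} and Lemma~\ref{lem:largeH},
\[
1/H\le Cd\le C\F(\Omega)^{1/(n-1)}\le C/H .
\]
Finally, $v\simeq\F(\Omega)/H\simeq H^{-n}$.
\end{proof}

\section{Closeness to a Wulff shape, in an integral sense}\label{sec:L2}

In this section and the next, $\Omega$ satisfies the hypotheses of Theorem~\ref{thm:stable}, and all charts are at scale
\[
\rho=(n-1)/H\simeq v^{1/n}.
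\]
By Theorem~\ref{thm:diam}, we can make $\rho$ as small as we wish through the choice of $a_0$ and $H_0$. Lemma~\ref{lem:var}(i) and \eqref{eq:S} now give
\begin{equation}\label{eq:trS}
\tr S=n-1+O(\rho),\qquad\tr(\B A)=n-1+O(\rho).
\end{equation}
On the boundary of $\hat K_x$ one has $\nabla F_x(\nu)=y$. We show that $\Sigma$ nearly satisfies the corresponding equation $\xi=y$.

\begin{theorem}\label{thm:L2}
There is $x_0\in M$ such that, in the chart at $x_0$, we have $\Omega\subset B_C$, $\Hi^{n-1}(\Sigma)\simeq1$, and
\begin{equation}\label{eq:L2}
\int|A|^2\le C,\qquad\int|\xi-y|^2\le C\rho^2 .
\end{equation}
\end{theorem}

The following lemma computes the Jacobi operator on the normal component of a vector field.

\begin{lemma}\label{lem:jacobi}
If $V$ and $w$ are admissible, then
\[
Q_0(V\cdot\nu,w)=-\int w\tr(\B AS_V)+\int\B\beta_V\cdot\nabla w+\mathcal E,
\]
where $|\mathcal E|\le C\rho\int\big(|V||\nabla w|+|w||S_V|+|w||A||V|\big)$.
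\end{lemma}

\begin{proof}
Let $Z=wV^\top$. By \eqref{eq:calc},
\[
\tr(\B AS_Z)=\B\big(\nabla(V\cdot\nu)-\beta_V\big)\cdot\nabla w+w\tr(\B AS_V)-w(V\cdot\nu)\tr(\B A^2).
\]
So the identity holds with $\mathcal E=\int\tr(\B AS_Z)$, and Lemma~\ref{lem:var}(iv) gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
We start in the chart at a point $p\in\Sigma$. By Theorem~\ref{thm:diam}, $\Omega\subset B_C$ and $\Hi^{n-1}(\Sigma)\simeq1$. In particular $1$, $y$, $\nu$ and $\xi$ are admissible.

\emph{Step 1: A Poincar\'e inequality.} By \eqref{eq:trS} we have $|A|\ge c$. So for small $\rho$, Lemma~\ref{lem:var}(ii) and \eqref{eq:crude} give
\begin{equation}\label{eq:poincare}
\int(1+|A|^2)w^2\le C\int|\nabla w|^2\qquad\text{for admissible $w$ with }\int w=0 .
\end{equation}
Choose $y_0\in\R^n$ so that $Y=\xi-(y-y_0)$ has mean zero on $\Sigma$. Then $|y_0|+|Y|\le C$. Set
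\[
G=S_Y=S-I,\qquad N^2=\int|DY|^2=\int|G|^2+|\beta|^2,\qquad u=(y-y_0)\cdot\nu,\qquad f=Y\cdot\nu=\Phi-u .
\]
Applying \eqref{eq:poincare} to the components of $Y$, and using \eqref{eq:calc} and \eqref{eq:S}, we get
\begin{equation}\label{eq:Y}
\int(1+|A|^2)|Y|^2+|\nabla f|^2\le CN^2,\qquad\|A\|_{L^2}\le C(1+N).
\end{equation}
We will show that $N\le C\rho$.

\emph{Step 2: The second variation in the direction $f$.} Formula \eqref{eq:first} with $V=Y$, together with \eqref{eq:Y}, gives
\begin{equation}\label{eq:mink}
(n-1)\int f=\int(\Phi\tr G-\xi\cdot\beta)+\int\Phi_y\cdot Y=\int(\Phi\tr G-\xi\cdot\beta)+O(\rho N).
\end{equation}
Since $\tr G$, $\beta$ and $\Phi_y$ are $O(\rho)$, the first equality also shows that the mean $\bar f$ of $f$ is $O(\rho)$.

Next, $\B A=I+G+O(\rho)$, and the gradient of $\Phi=\xi\cdot\nu$ along $\Sigma$ is $A\xi^\top+\beta$. Hence
\[
\tr(\B AG)=\tr G+\tr(G^2)+O(\rho|G|),\qquad\B\beta\cdot\nabla\Phi=\xi\cdot\beta+O(\rho|G|+\rho^2).
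\]
Apply Lemma~\ref{lem:jacobi} with $(V,w)=(Y,\Phi)$ and with $(V,w)=(y-y_0,f)$. In both cases $\mathcal E=O(\rho N)$ by \eqref{eq:Y}. Using also \eqref{eq:trS}, we obtain
\begin{align*}
Q_0(f,\Phi)&=-\int\Phi\tr(G^2)-\int(\Phi\tr G-\xi\cdot\beta)+O(\rho N+\rho^2),\\
Q_0(u,f)&=-(n-1)\int f+O(\rho N).
\end{align*}
When we subtract, the terms of order $\rho$ cancel by \eqref{eq:mink}, and
\[
Q_0(f)=-\int\Phi\tr(G^2)+O(\rho N+\rho^2).
\]
Since $G=\B(A-\B^{-1})+O(\rho)$, inequality \eqref{eq:trace} gives $\tr(G^2)\ge c|G|^2-C\rho^2$. With \eqref{eq:QQ0} and \eqref{eq:Y} we conclude that
\begin{equation}\label{eq:Qf}
Q(f)\le-cN^2+C\rho(N+N^2)+C\rho^2 .
\end{equation}

\emph{Step 3: Stability.} By \eqref{eq:crude}, $Q(1)\le C$. By \eqref{eq:QQ0} and \eqref{eq:Y},
\[
|Q(f,1)|\le C\int(1+|A|^2)|f|+|\nabla f|\le C(1+N)N .
\]
Now Lemma~\ref{lem:var}(ii), \eqref{eq:Qf} and $\bar f=O(\rho)$ give
\[
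0\le Q(f-\bar f)=Q(f)-2\bar f\,Q(f,1)+\bar f^2Q(1)\le-cN^2+C\rho(N+N^2)+C\rho^2 .
\]
For small $\rho$ this implies $N\le C\rho$. By \eqref{eq:Y}, $\|Y\|_{L^2}\le C\rho$ and $\|A\|_{L^2}\le C$.

\emph{Step 4: Recentering.} Let $x_0=\psi_p(\rho y_0)$, and let $T$ be the transition map to the chart at $x_0$. Then $T(y_0)=0$, $|DT|+|(DT)^{-1}|\le C$ and $|D^2T|\le C\rho$. Denote objects in the new chart by a tilde. The integrands are related by $\tilde\Phi(T(y),q)=\Phi(y,DT(y)^*q)$, so $\tilde\xi(T(y))=DT(y)\xi(y)$. By Taylor's formula,
\[
\tilde\xi(T(y))-T(y)=DT(y)\,Y(y)+O(\rho).
\]
Moreover $|\tilde A|\le C(|A|+\rho)$ at corresponding points. The theorem follows.
\end{proof}

\section{Optimal closeness to a Wulff shape}\label{sec:quant}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:stable}. We work in the chart given by Theorem~\ref{thm:L2}.

\subsection{Star-shapedness}

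\begin{proposition}\label{prop:star}
If $\rho$ is small enough, then $y\cdot\nu\ge\Phi/2$ everywhere on $\Sigma$.
\end{proposition}

\begin{proof}
Let $\phi=(y\cdot\nu)/\Phi$. Then $|\phi-1|\le C|\xi-y|$ and $|\nabla\phi|\le C(1+|A|)$. For $\lambda\in[1/2,3/4]$ set
\[
U_\lambda=\{y\in\Sigma:\phi(y)<\lambda\},\qquad b(\lambda)=\int_{U_\lambda}(1+|A|).
\]

\emph{Step 1: A Caccioppoli inequality.} Let $V=\lambda\xi-y$ and $w=(V\cdot\nu)_+=\Phi\,(\lambda-\phi)_+$. Then $w$ is admissible, $0\le w\le|\xi-y|\le C$, and $|\nabla w|\le C(1+|A|)1_{U_\lambda}$ almost everywhere. Since $S_V=\lambda S-I$, the bounds \eqref{eq:S} and \eqref{eq:trace} give
\[
\tr(\B AS_V)\ge c|A|^2-C|A| .
\]
We also have $Q_0(V\cdot\nu,w)=Q_0(w)$. So Lemma~\ref{lem:jacobi} and \eqref{eq:QQ0} yield
\[
Q(w)\le-c\int w|A|^2+Cb(\lambda).
\]
The mean $\bar w$ of $w$ satisfies $\bar w\le C\rho$ by \eqref{eq:L2}, and also $\bar w\le Cb(\lambda)$. Moreover $Q(1)\le C$ and $|Q(w,1)|\le C\int w|A|^2+Cb(\lambda)$. Hence $Q(w-\bar w)\ge0$ implies
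\[
Q(w)\ge2\bar w\,Q(w,1)-\bar w^2Q(1)\ge-C\rho\int w|A|^2-Cb(\lambda).
\]
For small $\rho$ the two bounds on $Q(w)$ give
\begin{equation}\label{eq:cacc}
\int(\lambda-\phi)_+|A|^2\le Cb(\lambda).
\end{equation}

\emph{Step 2: Iteration.} Let $1/2\le\lambda'<\lambda\le3/4$. By \eqref{eq:cacc},
\[
\int_{U_{\lambda'}}(1+|A|)^2\le\frac{Cb(\lambda)}{\lambda-\lambda'} .
\]
If $U_{\lambda'}\neq\emptyset$, apply \eqref{eq:MS} to $\zeta=\min\{1,(\lambda-\phi)_+/(\lambda-\lambda')\}$. Since $\Hi^{n-1}(\Sigma)\le C$ and $\frac{n-1}{n}\ge\frac{n-2}{n-1}$, we get in all cases
\[
\Hi^{n-1}(U_{\lambda'})^{\frac{n-1}{n}}\le\frac{Cb(\lambda)}{\lambda-\lambda'} .
\]
The Cauchy--Schwarz inequality now gives
\[
b(\lambda')\le C\Big(\frac{b(\lambda)}{\lambda-\lambda'}\Big)^{1+\gamma},\qquad\gamma=\frac1{2(n-1)} .
\]
So the numbers $b_k=b(1/2+2^{-k-2})$ satisfy $b_{k+1}\le C4^kb_k^{1+\gamma}$. By \eqref{eq:L2} and Chebyshev's inequality,
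\[
b_0\le C\,\Hi^{n-1}(U_{3/4})^{1/2}\le C\rho .
\]
For small $\rho$, induction gives $b_k\le4^{-k/\gamma}b_0$. Hence $b(1/2)=0$, and the open set $U_{1/2}$ is empty.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
\emph{Step 1: The boundary is a Lipschitz radial graph.} By Proposition~\ref{prop:star} there is $c_0\simeq1$ such that $(y-a)\cdot\nu\ge0$ on $\Sigma$ for all $a\in B_{c_0}$. For smooth $\varphi\ge0$ and $t>0$, the divergence theorem gives
\[
\frac{d}{dt}\int_{a+t(\Omega-a)}\varphi\,dy=t^{n-1}\int\varphi\big(a+t(y-a)\big)\,(y-a)\cdot\nu\ge0 .
\]
So $a+t(\Omega-a)\subset\Omega$ for $0<t\le1$. This holds first up to null sets, and then exactly, by our choice of representative. Thus $\Omega\subset B_C$ is star-shaped with respect to every point of $B_{c_0}$. Consequently $\Omega=E_{e^\sigma}$ for a function $\sigma$ on $\Sp^{n-1}$ with $\|\sigma\|_{C^{0,1}}\le C$.

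\emph{Step 2: Uniform regularity.} Apply \eqref{eq:first} to the fields $V=\varphi(y/|y|)y$. This shows that $\sigma$ is a weak solution, on the whole sphere, of the Euler--Lagrange equation of
\begin{equation}\label{eq:lagr}
\int_{\Sp^{n-1}}\Big(e^{(n-1)\sigma}\,\Phi(e^\sigma\theta,\theta-\nabla\sigma)-\frac{n-1}{n}e^{n\sigma}\Big)\,d\theta .
\end{equation}
For bounded $(\sigma,\nabla\sigma)$, this Lagrangian is bounded in $C^{2,\alpha}$ and uniformly convex in $\nabla\sigma$. Difference quotients and the De Giorgi--Nash theorem give a uniform H\"older bound for $\nabla\sigma$. Schauder estimates then give $\|\sigma\|_{C^{2,\alpha}}\le C$; see \cite[Chapters 6, 8 and 13]{GT}. In particular, $\pa\Omega$ has no singular points.

\emph{Step 3: The optimal rate.} Write $\hat K=\hat K_{x_0}=E_{e^{\sigma_0}}$ and $z=\sigma-\sigma_0$. The gauge function of $\hat K$ is Lipschitz. It equals $e^{z(\theta)}$ at $y=e^{\sigma(\theta)}\theta$, and it equals $1$ at $\Phi_q(0,\nu)=\xi+O(\rho)$. So $|z|\le C|\xi-y|+C\rho$, and \eqref{eq:L2} gives $\|z\|_{L^2(\Sp^{n-1})}\le C\rho$.

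The Gauss map of $\pa\hat K$ is the inverse of the $C^{1,\alpha}$ diffeomorphism $\Phi_q(0,\cdot):\Sp^{n-1}\to\pa\hat K$. So $\pa\hat K$ is $C^{2,\alpha}$ and uniformly convex, and its mean curvature for the frozen integrand $\Phi(0,\cdot)$ is $n-1$. Thus $\sigma_0$ solves the Euler--Lagrange equation of \eqref{eq:lagr} with $\Phi$ frozen. The function $\sigma$ solves this same equation up to errors made of
\[
\Phi(y,q)-\Phi(0,q),\qquad\Phi_y(y,q),\qquad\Phi_q(y,q)-\Phi_q(0,q)=\int_0^1\Phi_{qy}(ty,q)\,y\,dt,
\]
evaluated at $(y,q)=(e^\sigma\theta,\theta-\nabla\sigma)$. All three are $O(\rho)$ in $C^{0,\alpha}(\Sp^{n-1})$. Subtracting the two equations, we get
\begin{equation}\label{eq:linear}
\dv(\mathbf a\nabla z+\mathbf bz)+\mathbf c\cdot\nabla z+\mathbf dz=\dv\mathbf f+f_0,\qquad\|\mathbf f\|_{C^{0,\alpha}}+\|f_0\|_{C^{0,\alpha}}\le C\rho,
\end{equation}
where $\mathbf a$ is uniformly elliptic and all coefficients are bounded in $C^{0,\alpha}$. The local boundedness and $C^{1,\alpha}$ estimates \cite[Theorems 8.17 and 8.32]{GT} give
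\begin{equation}\label{eq:z}
\|z\|_{C^{1,\alpha}}\le C(\|z\|_{L^2}+\rho)\le C\rho .
\end{equation}
In particular $v=\rho^nW(x_0)(1+O(\rho))$.

We now return to normal coordinates. We have $\Theta^{-1}(y)=k(y)y$ for a smooth function $k=1+O(|y|^2)$. Hence $\Omega=\exp_{x_0}(v^{1/n}E_R)$ with
\[
R(\theta)=\rho\,v^{-1/n}e^{\sigma(\theta)}k\big(\rho e^{\sigma(\theta)}\theta\big).
\]
Since $R_{x_0}=W(x_0)^{-1/n}e^{\sigma_0}$, the first two bounds in \eqref{eq:main} follow, and so does \eqref{eq:main2}.

\emph{Step 4: The center.} Because $\psi_{x_0}$ preserves volume, the Wulff shape of $\Phi(y,\cdot)$ has volume $W(\psi_{x_0}(\rho y))$. Its boundary point with unit normal $q$ is $\Phi_q(y,q)$. As $y_i$ varies, this point has normal velocity $q\cdot\Phi_{qy_i}=\Phi_{y_i}$. Therefore
\[
\rho\,\nabla W(x_0)=\int_{\pa\hat K}\Phi_y(0,\nu)\,d\Hi^{n-1}.
\]
On the other hand, \eqref{eq:first} with constant $V$ gives $\int_\Sigma\Phi_y(y,\nu)=0$. By \eqref{eq:Phi} and \eqref{eq:z}, the two integrals differ by $O(\rho^2)$. So $|\nabla W(x_0)|\le C\rho$.

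\emph{Step 5: Convexity.} Interpolation in \eqref{eq:main} gives $\|R-R_{x_0}\|_{C^2}\le Cv^{\alpha/n}$. In normal coordinates rescaled by $v^{1/n}$, the rescaled metric is $C^1$-close to the Euclidean one. So for small $\rho$ the second fundamental form of $\pa\Omega$ with respect to $g$ is positive definite.

The set $\Omega$ lies in a strongly convex ball, where minimizing geodesics are unique and depend continuously on their endpoints. Consider the pairs in $\Omega\times\Omega$ whose minimizing geodesic lies in $\Omega$. They form a nonempty open set. This set is also relatively closed, since a geodesic contained in $\overline\Omega$ cannot touch the strictly convex hypersurface $\pa\Omega$ at an interior time. As $\Omega$ is connected, it is geodesically convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:minstable}, $\Omega$ is stable. By Lemma~\ref{lem:energy},
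\[
\F(\Omega)\le C\big(\Lambda^{-1}+v_0^{(n-1)/n}\big)\le a_0
\]
if $\Lambda$ is large and $v_0$ is small. Now apply Theorem~\ref{thm:stable}.
\end{proof}

\begin{remark}
If $F$ is $C^{3,\alpha}$, then the coefficients in \eqref{eq:linear} are bounded in $C^{1,\alpha}$, and $\|\mathbf f\|_{C^{1,\alpha}}\le C\rho$. Schauder estimates then give $\|R-R_{x_0}\|_{C^{2,\alpha}}\le Cv^{1/n}$.
\end{remark}

\section{The location of global minimizers}

In this section we use normal coordinates at $x\in M$. The volume density is $J$, and the integrand is
\[
\Phi^x(y,q)=J(y)\,F\big(\exp_xy,((d\exp_x)_y^*)^{-1}q\big).
\]
The isoperimetric ratio $\F(E)/|E|_g^{(n-1)/n}$ of the set $E=\exp_x(\e E_R)$ equals
\[
\I_x(\e,R)=\Big(\int_{E_R}J(\e y)\,dy\Big)^{-\frac{n-1}{n}}\int_{\pa E_R}\Phi^x(\e y,\nu)\,d\Hi^{n-1}.
\]
Writing both integrals in polar coordinates, as in \eqref{eq:lagr}, we see that $\I_x$ is a $C^{2,\alpha}$ function near $(0,R_x)$ in $\R\times C^1(\Sp_x)$, uniformly in $x$. In a local orthonormal frame, its derivatives up to second order at $(0,R_x)$ are continuous in $x$. Define
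\begin{equation}\label{eq:s}
\mathfrak q_x(\varphi)=\frac12\frac{d^2}{d\e^2}\Big|_{\e=0}\I_x(\e,R_x+\e\varphi),\qquad\mathfrak s(x)=\inf_{\varphi\in C^1(\Sp_x)}\mathfrak q_x(\varphi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:location}]
\emph{Step 1: Expansion.} By the Wulff inequality \cite[Chapter 20]{Mag}, $R_x$ minimizes $\I_x(0,\cdot)$, and the minimum is $nW(x)^{1/n}$.

To first order in $y$, the Wulff shape of $\Phi^x(y,\cdot)$ is the parallel transport of $\hat K_{\exp_xy}$ to $x$. As $y_i$ varies, its boundary has normal velocity $\Phi^x_{y_i}$, as in Step 4 of the proof of Theorem~\ref{thm:stable}. Differentiating its first moment and taking the trace, we find
\[
\dv_g\mathbf m(x)=\int_{\pa\hat K_x}y\cdot\Phi^x_y(0,\nu)=W(x)\int_{\pa K_x}y\cdot\Phi^x_y(0,\nu)=W(x)\,\pa_\e\I_x(0,R_x).
\]
Hence, uniformly in $x$ and for $\varphi$ in bounded subsets of $C^1$,
\begin{equation}\label{eq:exp}
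\I_x(\e,R_x+\e\varphi)=nW(x)^{1/n}+\e\,\frac{\dv_g\mathbf m(x)}{W(x)}+\e^2\mathfrak q_x(\varphi)+o(\e^2).
\end{equation}

\emph{Step 2: Proof of {\rm(a)}, {\rm(b)} and {\rm(c)}.} Let $\e_k=v_k^{1/n}$. By Theorem~\ref{thm:main}, the function $R$ that describes $\Omega_k$ is $R_{x_k}+\e_k\varphi_k$, with $\|\varphi_k\|_{C^{1,\alpha}}\le C$. Along a subsequence, $\varphi_k\to\bar\varphi$ in $C^1$.

Fix any $x$ and $\varphi$. There is $\e_k'=\e_k(1+o(1))$ such that $\exp_x(\e_k'E_{R_x+\e_k'\varphi})$ has volume $v_k$. By minimality,
\[
\I_{x_k}(\e_k,R_{x_k}+\e_k\varphi_k)\le\I_x(\e_k',R_x+\e_k'\varphi).
\]
Insert \eqref{eq:exp}. Letting $k\to\infty$ gives (a). If $W$ is constant, we cancel the leading terms and divide by $\e_k$ to get (b). If also $\dv_g\mathbf m\equiv0$, we divide by $\e_k^2$ instead. This gives $\mathfrak s(\bar x)\le\mathfrak q_{\bar x}(\bar\varphi)\le\mathfrak q_x(\varphi)$, which proves (c) and shows that $\mathfrak s$ is finite in this case.

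\emph{Step 3: Proof of {\rm(d)}.} Here $W$ is constant. In a frame that is parallel along radial geodesics, $(d\exp_x)_y=I-\frac16\mathsf R_y+O(|y|^3)$. The Jacobi operator $\mathsf R_y$ is symmetric, with $\mathsf R_yy=0$ and $\tr\mathsf R_y=\Ric(y,y)$. Since $F$ is parallel,
\[
\Phi^x(y,q)=\Big(1-\frac16\Ric(y,y)\Big)F_x(q)+\frac16\nabla F_x(q)\cdot\mathsf R_yq+O(|y|^3)\qquad\text{for }|q|=1 .
\]
So $\pa_\e\I_x(0,R)=0$ for every $R$. This gives $\dv_g\mathbf m\equiv0$ and
\[
\mathfrak q_x(\varphi)=\mathfrak q_x(0)+\tfrac12D_R^2\I_x(0,R_x)[\varphi,\varphi]\ge\mathfrak q_x(0).
\]
On $\pa K_x$ we have $\nabla F_x(\nu)=W^{1/n}y$. Therefore $\nabla F_x(\nu)\cdot\mathsf R_y\nu=0$ and $F_x(\nu)=W^{1/n}y\cdot\nu$. Set $\mathfrak r(x)=\int_{K_x}\Ric(y,y)\,dy$. The divergence theorem gives
\[
\I_x(\e,R_x)=W^{1/n}\Big(n-\frac{n+2}{6}\e^2\mathfrak r\Big)\Big(1-\frac{\e^2\mathfrak r}{6}\Big)^{-\frac{n-1}{n}}+O(\e^3)
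=W^{1/n}\Big(n-\frac{\e^2\mathfrak r}{2}\Big)+O(\e^3).
\]
Thus $\mathfrak s=-\frac12W^{1/n}\mathfrak r$, and (d) follows from (c).
\end{proof}

\section{Optimality of the range and of the rate}\label{sec:sharp}

\begin{proposition}
Let $M=\R^n/\mathbb Z^n$ be the flat torus.
\begin{itemize}
\item[(i)] Let $\F$ be the perimeter. For every $v\in(0,1/2]$, the slab $\{0<x_1<v\}$ is a local minimizer of volume $v$ and range $v/3$.
\item[(ii)] There is a smooth elliptic integrand such that, for every small $v$, some global minimizer of volume $v$ has both quotients in \eqref{eq:main2} at least $cv^{1/n}$, for every choice of $x_0$.
\end{itemize}
\end{proposition}

The slabs also show that small volume alone is not a sufficient hypothesis in Theorem~\ref{thm:stable}.

\begin{proof}
(i) A competitor contains $\{v/3\le x_1\le2v/3\}$ and is disjoint from $\{4v/3\le x_1\le1-v/3\}$. So its indicator function has variation at least $2$ on almost every circle in the direction $e_1$. Its perimeter is therefore at least $2$, which is the perimeter of the slab.

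(ii) Let $\chi$ be smooth and $1$-periodic, with $\chi(t)=t^2$ for $|t|\le1/4$. Set
\[
T(x)=x+\chi(x_2)e_1,\qquad F(x,\nu)=|\nu+\chi'(x_2)\nu_1e_2| .
\]
The diffeomorphism $T$ preserves volume, and $\F(T(E))$ is the perimeter of $E$. By Theorem~\ref{thm:main}, perimeter minimizers of small volume lie in small balls, so they are round by the Euclidean isoperimetric inequality. Hence $\Omega=T(B_r)$ is a global minimizer of $\F$ for small $r$, and $r\simeq v^{1/n}$.

Since $F$ is even, each $K=\exp_{x_0}(v^{1/n}K_{x_0})$ is a centrally symmetric convex set. We may assume that $K$ meets $\Omega$, since otherwise both quotients are at least $c$. Lift both sets to $\R^n$, and let $ra$ be the center of $K$. With $y'=(y_2,\dots,y_n)$, put
\[
E=\Omega/r=\{y:(y_1-ry_2^2)^2+|y'|^2<1\},\qquad E'=2a-E .
\]
By the symmetry of $K$, we have $r^n|E\Delta E'|\le2|\Omega\Delta K|$.

We claim that $|E\Delta E'|\ge cr$. We may assume that $|E\Delta E'|\le r$. Since $|E\Delta B_1|\le Cr$, this forces $|a|\le Cr$. For $|y'|\le1/2$, the sections of $E$ and $E'$ in the direction $e_1$ are then overlapping intervals, with midpoints $ry_2^2$ and $2a_1-ry_2^2+O(r^2)$. Hence
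\[
|E\Delta E'|\ge\int_{\{|y'|\le1/2\}}|2ry_2^2-2a_1|\,dy'-Cr^2\ge cr,
\]
because $y_2^2$ is at positive $L^1$ distance from the constants. So $|\Omega\Delta K|\ge cr^{n+1}$.

Finally, $\Omega$ and $K$ are convex and have diameter $O(r)$. Therefore $|\Omega\Delta K|\le Cr^{n-1}d_{H,g}(\pa\Omega,\pa K)$, which gives $d_{H,g}(\pa\Omega,\pa K)\ge cr^2$.
\end{proof}

\end{document}
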